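\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\Si}{S^1_\infty\times\mathbb R}
\newcommand{\PI}{\partial_\infty}
\newcommand{\U}{\mathcal U}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title[Tall Curves by Calibration]
{Asymptotic Plateau Problem in $\BHH$:\\ Tall Curves by Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coskunuzer's classification of the finite curves that
bound area minimizing surfaces in $\BHH$. Existence and nonexistence both come
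from the divergence theorem for one explicit family of vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Given a curve $\Gamma$ at infinity of $\BHH$, the asymptotic Plateau problem is
to decide whether $\Gamma$ is the asymptotic boundary of a complete minimal, or
area minimizing, surface. In $\BH^3$ the answer is always yes \cite{An}. In
$\BHH$ it depends on the vertical distances between points of $\Gamma$, and the
critical distance is $\pi$; see e.g.\ \cite{NR,ST,KM,FMMR}. For area minimizing
surfaces, the main result is the following theorem of Coskunuzer
\cite[Theorems 1.1 and 4.1]{Co2}, which goes back to \cite{Co1}. The terms are
defined in Sections \ref{secprem} and \ref{sectall}.

\begin{thm}\label{main}
Suppose that $\Gamma\subset\Si$ is a finite union of disjoint Jordan curves
which is not exceptional, and that $h(\Gamma)\neq\pi$. Then $\Gamma$ is the
asymptotic boundary of an area minimizing surface in $\BHH$ if and only if
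$\Gamma$ is tall. Every such surface is embedded.
\end{thm}

The earlier proofs rest on two families of special minimal surfaces. For
existence, they use the minimal planes of Hauswirth \cite{Ha} and Sa
Earp--Toubiana \cite{ST} that span tall rectangles, and show by a foliation
argument that these planes minimize area. For nonexistence, they need compact
minimizing necks of every height less than $\pi$. Coskunuzer obtains these from
catenoids by asymptotic area estimates. Klaser, Menezes and Ramos \cite{KMR}
follow the same plan in the spaces $\mathbb E(-1,\tau)$, and Castro-Infantes
\cite{CI} obtains the necks from the Douglas criterion.

The proof below needs neither family. It uses no maximum principle, linking
argument or regularity at infinity. Everything comes from the identity
\[
\dv\big(\cos(kt)\,V-\sin(kt)\,\partial_t\big)=(\dv V-k)\cos(kt),
\]
where $V$ is a vector field on $\BH^2$ with $|V|\le 1$. If $k<1$, we can make
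$\dv V>k$ far from a geodesic, and this gives existence. If $k>1$, we can make
$\dv V<k$ with $V$ the unit radial field outside a disk, and this gives
nonexistence. The factor $\cos(kt)$ is positive on an interval of length
$\pi/k$, which accounts for the number $\pi$.

Several ideas are borrowed. Exhaustion with barriers at infinity is the method
of \cite{An,Co1,KM}, and moving a compact neck toward infinity is the method of
\cite{ST,Co1}. Comparing areas by a field whose divergence has a sign is the
sub-calibration method of De Philippis and Paolini \cite{DP}. Our fields are
modeled on the case where $k=1$ and $V$ is the gradient of a Busemann function,
which gives the unit normal to a foliation by Daniel's parabolic catenoids
\cite{Da}.

One point in the statement needs care. Exceptional curves are excluded in
\cite{Co2} as well, but our Definition \ref{excdef} is slightly wider than the
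one given there. A change is unavoidable: with the definition in \cite{Co2} read
literally, the theorem has a smooth counterexample (Theorem \ref{example}). No
curve to which the arguments of \cite{Co2} apply is lost (Remark \ref{compare}).

The paper is arranged as follows. Section \ref{secprem} recalls the standard
facts on minimizing sets and proves the comparison lemma. Section \ref{sectall}
treats tall rectangles and tall curves. Theorem \ref{main} is proved in Section
\ref{secAPP}. Section \ref{secexc}, which is not needed for that proof, contains
the counterexample, and Section \ref{secfinal} has some closing remarks.

\section{Preliminaries}\label{secprem}

Write $M=\BHH$, let $t$ be the height function, and use the disk model of
$\BH^2$. We compactify $M$ as $\overline{\BH^2}\times[-\infty,\infty]$. For
$A\subset M$, the set $\PI A$ consists of the limit points of $A$ that lie
outside $M$. A {\em curve} is a nonempty finite union of disjoint Jordan curves
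in the cylinder $\Si$. No smoothness is assumed.

\begin{defn}[Area Minimizing Surfaces]
A properly immersed surface $\Sigma\subset M$ without boundary, possibly
disconnected, is {\em area minimizing} if no compact piece of $\Sigma$ can be
replaced by a surface with the same boundary and less area. As in \cite{Co2},
orientations play no role: the competitors are rectifiable chains mod $2$. A
curve $\Gamma$ is {\em strongly fillable} if $\Gamma=\PI\Sigma$ for such a
surface.
\end{defn}

Asking for properness instead of completeness costs nothing. By the curvature
estimate for stable surfaces \cite{Ro}, a complete minimizing surface that is
not proper would contain two disks of a fixed radius arbitrarily close to each
other, and a thin annulus with the same boundary would have less area.

For a set $E\subset M$ of locally finite perimeter, let $\partial^*E$ be its
reduced boundary and let $P(E;B)=|\partial^*E\cap B|$, where $|\cdot|$ denotes
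area. We call $E$ {\em minimizing in} an open set $O$ if $P(E;B)\le P(F;B)$
whenever $B\subset O$ is bounded and open and $E\triangle F\Subset B$. If $O=M$,
we just say {\em minimizing}. The complement of a minimizing set is minimizing.
We use the following classical facts; see \cite[\S37]{Si}, and
\cite[Chapters 12, 21 and 28]{Ma} for the Euclidean case.

\begin{lem}[Existence, Compactness and Regularity]\label{gmt}\
\begin{enumerate}
\item Let $F$ have locally finite perimeter, and let $K$ be a closed ball inside
an open ball $B$. Among the sets equal to $F$ outside $K$, there is one that
minimizes $P(\,\cdot\,;B)$.
\item If $E_n$ is minimizing in $B_n$, where the open balls $B_n$ increase to
$M$, then a subsequence converges in $L^1_{\rm loc}$ to a minimizing set.
\item After a change on a null set, a minimizing set $E$ is open, $\partial E$
is a smooth properly embedded surface, and $E$ lies locally on one side of it.
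\end{enumerate}
\end{lem}

We always choose the representative in (3). The next lemma is the usual
translation between surfaces and sets.

\begin{lem}\label{dictionary}
The area minimizing surfaces in $M$ are exactly the boundaries of minimizing
sets. In particular, they are embedded.
\end{lem}

\begin{proof}
Since $M$ is diffeomorphic to $\BR^3$, each mod $2$ cycle of locally finite area
bounds a set of locally finite perimeter, and each compact one bounds a bounded
set. So if $\Sigma$ bounds $E$ mod $2$, the compact modifications of $\Sigma$
correspond to the compact modifications of $E$. If $E$ is minimizing, it follows
that $\partial E$ is area minimizing. Conversely, if $\Sigma$ is area
minimizing, then
\[
P(E;B)\le|\Sigma\cap B|\le P(F;B)\qquad\text{whenever } E\triangle F\Subset B,
\]
where the area of $\Sigma$ is counted with multiplicity. Hence $E$ is
minimizing. Taking $F=E$ shows that $\Sigma$ covers the smooth surface
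$\partial E$ exactly once.
\end{proof}

The only area comparison in the paper is the following form of the
sub-calibration argument of \cite{DP}.

\begin{lem}[Comparison]\label{cut}
Let $U\subset M$ be an open set with locally Lipschitz boundary. Let $X$ be a
locally Lipschitz vector field on $M$ with $|X|\le1$, and with $\dv X>0$ a.e.\
in $U$. Let $E$ have locally finite perimeter, and suppose that
\begin{itemize}
\item $E\cap U$ is bounded and has positive volume;
\item $X$ is the inner unit normal of $U$ at a.e.\ point of
$\partial U\cap\overline E$.
\end{itemize}
Then $P(E\setminus U;B)<P(E;B)$ for every bounded open set
$B\supset\overline{E\cap U}$.
\end{lem}

\begin{proof}
Put $G=E\cap U$. Its reduced boundary consists of $\partial^*E\cap U$ and a set
$A\subset\partial U\cap\overline E$. As $G\subset U$, the outer normals of $G$
and $U$ agree a.e.\ on $A$ \cite[Theorem 16.3]{Ma}, so both equal $-X$ there.
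The divergence theorem gives
\[
0<\int_G\dv X\le|\partial^*E\cap U|-|A|.
\]
Up to a set of zero area, the reduced boundary of $E\setminus U=E\setminus G$
lies in $\partial^*E\cup\partial^*G$. It also misses the open set $U$, so it
lies in $(\partial^*E\setminus U)\cup A$. Therefore
\[
P(E\setminus U;B)\le P(E;B)-|\partial^*E\cap U|+|A|<P(E;B).\qedhere
\]
\end{proof}

\begin{defn}[Barriers]
A {\em barrier} is an open set $U\subset M$ with smooth boundary for which there
is a field $X$ as in Lemma \ref{cut} that equals the inner unit normal on all of
$\partial U$.
\end{defn}

\section{Tall Curves in $\Si$}\label{sectall}

We first write down the vector fields and use them to attach a barrier to each
tall rectangle. We then turn to general curves.

\subsection{Tall Rectangles}

Let $k>0$, and let $V$ be a locally Lipschitz vector field on $\BH^2$ with
$|V|\le1$. Define
\begin{equation}\label{field}
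X=\cos(kt)\,V-\sin(kt)\,\partial_t .
\end{equation}
Then $|X|\le1$, and
\begin{equation}\label{div}
\dv X=(\dv V-k)\cos(kt).
\end{equation}
For $|t|<\pi/2k$, put $g(t)=-\frac1k\log\cos(kt)\ge0$, so that
$g'(t)=\tan(kt)$. Wherever $V=\nabla r$ for a function $r$ on $\BH^2$ with
$|\nabla r|=1$, we have
\begin{equation}\label{normal}
|X|=1\quad\text{and}\quad X=\cos(kt)\,\nabla\big(r-g(t)\big).
\end{equation}
Thus $X$ is the unit normal to the level sets of $r-g(t)$, in the direction in
which this function increases.

\begin{defn}[Tall Rectangles]
A rectangle $I\times J\subset\Si$, with $I$ an arc and $J$ a bounded interval,
is {\em tall} if $J$ is longer than $\pi$.
\end{defn}

\begin{lem}[Barriers over Tall Rectangles]\label{rect}
For each closed tall rectangle $R$ there is a barrier $U_R$ with
$\PI U_R\subset R$ that contains all points of $M$ sufficiently near any given
interior point of $R$.
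\end{lem}

\begin{proof}
After a vertical translation, $R=I\times[-\pi/2k,\pi/2k]$ with $k<1$. Let $r$ be
the signed distance to the geodesic joining the ends of $I$, positive on the
side facing $I$. Take $V=\nabla r$, so that $\dv V=\tanh r$. Define $r_0>0$ by
$\tanh r_0=k$, and set
\[
U_R=\{\,|t|<\pi/2k,\ \ r>r_0+g(t)\,\}.
\]
By \eqref{div}, $\dv X>0$ in $U_R$. Since $g(t)\to\infty$ as $|t|\to\pi/2k$, the
boundary of $U_R$ is the level set $r-g(t)=r_0$, and $X$ is its inner unit
normal by \eqref{normal}. Finally, $r>0$ on $U_R$, and $r\to+\infty$ at the
interior points of $I$. This gives the two claims at infinity.
\end{proof}

\subsection{Tall Curves}

Let $\Gamma$ be a curve, and let $\Gamma^c=(\Si)\setminus\Gamma$. Let $\Omega^+$
(resp.\ $\Omega^-$) be the set of points of $\Gamma^c$ that are separated from
the upper end of the cylinder by an odd (resp.\ even) number of components of
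$\Gamma$. By the Jordan curve theorem, $\Omega^+$ and $\Omega^-$ are open, and
each has boundary $\Gamma$.

\begin{defn}[Height and Tall Curves]
A {\em gap} of $\Gamma$ is a component of $L_\theta\setminus\Gamma$ for some
vertical line $L_\theta=\{\theta\}\times\BR$. The {\em height} $h(\Gamma)$ is
the infimum of the lengths of the gaps. The curve is {\em short} if
$h(\Gamma)<\pi$. It is {\em tall} if $\Gamma^c$ is a union of open tall
rectangles.
\end{defn}

If $h(\Gamma)>\pi$, then $\Gamma$ is tall. Indeed, each point of $\Gamma^c$ then
lies on a compact vertical segment in $\Gamma^c$ longer than $\pi$, and this
segment can be thickened to an open rectangle in $\Gamma^c$.

\begin{defn}[Exceptional Curves]\label{excdef}
A short curve is {\em exceptional} if each of $\overline{\Omega^+}$ and
$\overline{\Omega^-}$ is a union of closed vertical segments of length $\pi$.
\end{defn}

In \cite[Remark 3.7]{Co2}, where the observation of such curves is credited to
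Mazet, closed tall rectangles stand in place of these segments.

\begin{lem}[Three Gaps]\label{three}
If $\Gamma$ is short and not exceptional, then some vertical segment of length
less than $\pi$ meets three different gaps.
\end{lem}

\begin{proof}
Suppose there is no such segment. Call a vertical line {\em regular} if it
contains no segment of $\Gamma$. A circle has only countably many disjoint arcs,
so all but countably many vertical lines are regular. On a regular line, the
points of $\Gamma^c$ are dense. A gap shorter than $\pi$ on such a line could
therefore be extended slightly at both ends to a segment of the forbidden kind.
So all gaps on regular lines have length at least $\pi$.

Consequently, a dense set of points of $\overline{\Omega^\pm}$ lie on closed
vertical segments of length $\pi$ contained in $\overline{\Omega^\pm}$. Taking
limits, all points of $\overline{\Omega^\pm}$ do. Hence $\Gamma$ is exceptional,
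a contradiction.
\end{proof}

\begin{rmk}\label{compare}
The converse also holds. Let $a<c<b$ lie in three gaps on one line, with
$b-a<\pi$, and say $c\in\Omega^+$. Suppose that $\Gamma$ is exceptional. The two
ends of the gap through $c$ lie on segments of length $\pi$ in
$\overline{\Omega^-}$. These cannot enter that gap, so they contain $a$ and $b$.
Then $a,b\in\Omega^-$, and no segment of length $\pi$ through $c$ fits in
$\overline{\Omega^+}$, a contradiction.

The nonexistence argument in \cite[Theorem 4.1, Step 2]{Co2} starts from exactly
such a triple of gaps, so Theorem \ref{main} covers every curve it treats. It
also covers every curve with a gap shorter than $\pi$ on a regular line. This
includes all short curves without vertical segments, and the curves in the
nonexistence theorems for area minimizing surfaces in \cite{KMR,CI}, when the
ambient space is $\BHH$.
\end{rmk}

\section{Asymptotic Plateau Problem in $\BHH$}\label{secAPP}

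We prove the following statement, which excludes no curves.

\begin{thm}\label{APP}
Let $\Gamma$ be a curve in $\Si$.
\begin{enumerate}
\item If $\Gamma$ is tall, then it is strongly fillable.
\item If $\Gamma$ is strongly fillable, then no vertical segment of length less
than $\pi$ meets three different gaps of $\Gamma$.
\end{enumerate}
\end{thm}

\noindent{\em Outline of the proof:} For (1), we find a minimizing set that
contains the barriers over $\Omega^+$ and avoids those over $\Omega^-$. Its
boundary is the required surface. For (2), we use the field \eqref{field} with
$k>1$ to show that a vertical segment shorter than $\pi$, whose ends lie on the
same side of the surface, cannot meet $\Gamma$. Among any three points, two lie
on the same side.

\begin{proof}\

\step{1} [Existence] Assume that $\Gamma$ is tall.

\step{1A} {\em The barriers.}

Let $\U^\pm$ be the family of all barriers $U$ with $\PI U\subset\Omega^\pm$.
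Every point of $\Omega^\pm$ is interior to a closed tall rectangle in
$\Omega^\pm$. So Lemma \ref{rect} gives:
\begin{itemize}
\item[(a)] For each $p\in\Omega^\pm$, some member of $\U^\pm$ contains all
points of $M$ near $p$.
\end{itemize}
Choose $T$ with $\Gamma\subset\{|t|<T\}$. If $R$ has height $2\pi$, then $U_R$
contains a point at the middle height of $R$, and this point can be moved
anywhere by the isometries of $\BH^2$ and vertical translations. Hence:
\begin{itemize}
\item[(b)] Each point of $M$ with $|t|>T+\pi$ lies in a member of
$\U^+\cup\U^-$.
\end{itemize}
Finally, if $U\in\U^+$ and $U'\in\U^-$, then $\PI U$ and $\PI U'$ are disjoint.
Therefore:
\begin{itemize}
\item[(c)] $U\cap U'$ is bounded for all $U\in\U^+$ and $U'\in\U^-$.
\end{itemize}

\step{1B} {\em There is a minimizing set $E$ that contains every member of
$\U^+$ and is disjoint from every member of $\U^-$.}

By the Lindel\"of property, there are sequences $U_j^\pm\in\U^\pm$ with the same
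unions as $\U^\pm$. Using (c), choose closed balls $K_n$ increasing to $M$ such
that $U_i^+\cap U_j^-\subset K_n$ for $i,j\le n$. By Lemma \ref{gmt}(1), let
$E_n$ have least perimeter, in a larger ball, among the sets equal to
$U_1^+\cup\dots\cup U_n^+$ outside $K_n$.

Let $j\le n$. Then $E_n\cap U_j^-\subset K_n$, so $E_n\setminus U_j^-$ is a
competitor for $E_n$. By Lemma \ref{cut}, $E_n\cap U_j^-$ has volume zero.
Likewise $U_j^+\setminus E_n\subset K_n$, and Lemma \ref{cut} applied to
$M\setminus E_n$ shows that $U_j^+\setminus E_n$ has volume zero.

By Lemma \ref{gmt}(2), a subsequence of $E_n$ converges to a minimizing set $E$.
For all $j$, the sets $E\cap U_j^-$ and $U_j^+\setminus E$ have volume zero.
Barriers are open, so by Lemma \ref{gmt}(3) these sets are empty.

\step{1C} {\em The area minimizing surface $\Sigma=\partial E$ satisfies
$\PI\Sigma=\Gamma$.}

By Step 1B, $\Sigma$ misses all members of $\U^+\cup\U^-$. So it has bounded
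height by (b), and it does not accumulate on $\Gamma^c$ by (a). Thus
$\PI\Sigma\subset\Gamma$.

Conversely, let $p\in\Gamma$, and let $N$ be a small neighborhood of $p$ with
$N\cap M$ connected. Since $N$ meets both $\Omega^+$ and $\Omega^-$, (a) shows
that $N\cap M$ meets both $E$ and its complement. Hence $N$ meets $\Sigma$, and
$p\in\PI\Sigma$. This proves (1).

\step{2} [Nonexistence] Assume that $\Gamma=\PI\Sigma$ with $\Sigma$ area
minimizing.

By Lemma \ref{dictionary}, $\Sigma=\partial E$ for a minimizing set $E$. Each
$p\in\Gamma^c$ has a neighborhood $N$ that misses $\Sigma$ and has $N\cap M$
connected. So $N\cap M$ lies in $E$ or in $M\setminus\overline E$, and we call
$p$ {\em inner} or {\em outer} accordingly.

\step{2A} {\em If a vertical segment is shorter than $\pi$, and its ends are
both inner or both outer, then it misses $\Gamma$.}

After a translation, the segment is $\{\theta\}\times[-b,b]$ with $b<\pi/2$.
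Passing to the complement of $E$ if necessary, we may assume that its ends are
outer. Then $\theta$ has a neighborhood $O$ in $\overline{\BH^2}$ such that
$(O\cap\BH^2)\times\{-b,b\}$ is disjoint from $\overline E$. Choose $k>1$ with
$kb<\pi/2$, and then $r_0>0$ with $\coth(r_0/2)<k$.

For $q\in\BH^2$, let $r$ be the distance to $q$, and define
\[
V=\min\Big\{1,\frac{\tanh(r/2)}{\tanh(r_0/2)}\Big\}\,\nabla r,
\qquad
U_q=\{\,|t|<b,\ \ r<r_0+g(t)\,\}.
\]
The field $V$ is locally Lipschitz, and $|V|\le1$. We have
$\dv(f(r)\nabla r)=(f\sinh r)'/\sinh r$, and $\tanh(r/2)\sinh r=\cosh r-1$.
Hence $\dv V=\coth(r_0/2)$ for $r<r_0$, and $\dv V=\coth r$ for $r>r_0$. In both
cases $\dv V<k$.

Let $X$ be the field \eqref{field}. By \eqref{div}, $-X$ has positive divergence
a.e.\ in $U_q$. On the lateral boundary $r=r_0+g(t)$ of $U_q$ we have
$V=\nabla r$, so $-X$ is the inner unit normal there by \eqref{normal}. The rest
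of $\partial U_q$ consists of two disks at heights $\pm b$, with center $q$ and
hyperbolic radius $r_0+g(b)$.

This radius does not depend on $q$. So for all $q$ close enough to $\theta$, the
two disks lie over $O$ and miss $\overline E$. For such $q$, Lemma \ref{cut} and
the minimality of $E$ show that the open set $E\cap U_q$ has volume zero, and so
is empty. In particular, $\Sigma$ misses $\{q\}\times(-b,b)$ for all $q$ near
$\theta$. Therefore no point of $\{\theta\}\times(-b,b)$ belongs to
$\PI\Sigma=\Gamma$.

\step{2B} {\em Conclusion.}

Suppose that a vertical segment shorter than $\pi$ contains points of three
different gaps. Two of these points are both inner or both outer. By Step 2A,
the segment between them misses $\Gamma$, so they lie in the same gap. This
contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A tall curve is strongly fillable by Theorem \ref{APP}(1). Conversely, let
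$\Gamma$ be strongly fillable and not exceptional. By Theorem \ref{APP}(2) and
Lemma \ref{three}, it is not short. As $h(\Gamma)\ne\pi$, we get
$h(\Gamma)>\pi$, so $\Gamma$ is tall. Embeddedness is part of Lemma
\ref{dictionary}.
\end{proof}

\section{Exceptional Curves}\label{secexc}

In this section we show that exceptional curves must be excluded from Theorem
\ref{main}, and that closed tall rectangles cannot replace the segments in
Definition \ref{excdef}. The example is built by stacking minimizing sets.

\begin{lem}[Stacking]\label{stack}
Let $Z$ be a barrier whose complement is the union of two disjoint closed sets
$A_1$ and $A_2$. If $E_1\subset A_1$ and $E_2\subset A_2$ are minimizing, then
so is $E_1\cup E_2$.
\end{lem}

\begin{proof}
Let $F\triangle(E_1\cup E_2)\Subset B$. Then $F\cap Z\Subset B$, and
$(F\cap A_i)\triangle E_i\Subset B$ for $i=1,2$. By Lemma \ref{cut},
\[
P(F;B)\ge P(F\setminus Z;B)=\sum_iP(F\cap A_i;B)\ge\sum_iP(E_i;B)
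=P(E_1\cup E_2;B).\qedhere
\]
\end{proof}

\begin{thm}\label{example}
There is a smooth, short, strongly fillable curve for which
$\overline{\Omega^+}$ is not a union of closed tall rectangles.
\end{thm}

\begin{proof}\

\step{1} {\em A slanted barrier.}

Let $r$ be the signed distance to the geodesic with ends $\theta=0$ and
$\theta=\pi$, negative on the side facing the arc $(-\pi,0)$. Put
\[
u(r)=\int_0^r\frac{3\,ds}{\sqrt{25\cosh^2s-9}},\qquad
W=\sqrt{1+u'^2}=\frac{5\cosh r}{\sqrt{25\cosh^2r-9}}.
\]
(The graph $t=u(r)$ is one of the invariant minimal graphs of \cite{ST}.) We
have $1\le W\le\frac54$ and $u'=3W/(5\cosh r)$. Since
$\int_0^\infty ds/\cosh s=\pi/2$, it follows that
$\frac{3\pi}{10}\le u(\infty)\le\frac{3\pi}8$. So the number
$c=\frac{2\pi}3-u(\infty)$ lies in $(0,\frac\pi2)$.

Let $k=\frac34$ and $\tau=t-u(r)$, and define
\[
Y=\tanh r\,(\nabla r+u'\partial_t),\qquad
\nu=\frac{\partial_t-u'\nabla r}{W},\qquad
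X=\cos(k\tau)\,Y-\sin(k\tau)\,\nu.
\]
The fields $Y$ and $\nu$ are orthogonal, $|\nu|=1$, and
$|Y|^2=25\sinh^2r/(25\sinh^2r+16)$. Hence $|X|\le1$. From
$\dv(f(r)\nabla r)=(f\cosh r)'/\cosh r$ we get $\dv Y=1$ and $\dv\nu=0$. Also
$Y\tau=0$ and $\nu\tau=W$. Therefore
\[
\dv X=(1-kW)\cos(k\tau),\qquad\text{where } kW\le\tfrac{15}{16}.
\]
On $\{\tau=\pm\frac{2\pi}3\}$ we have $X=\mp\nu$. So
$Z=\{|\tau|<\frac{2\pi}3\}$ is a barrier. Over the arc $(-\pi,0)$, the set
$\PI Z$ lies in $\{t\le c\}$.

\step{2} {\em The curve.}

Fix $c'\in(c,\frac\pi2)$. Let $\gamma_1$ be a smooth convex Jordan curve in
$[-1,0]\times[c,\infty)$ that has a single highest point and contains the two
segments $\{-1,0\}\times[c',c'+4]$. Then $h(\gamma_1)\ge4$, so $\gamma_1$ is
tall.

Run Step 1 of the proof of Theorem \ref{APP} for $\gamma_1$, after adding $Z$
and its downward translates to $\U^-$. Their asymptotic boundaries miss the
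inside of $\gamma_1$, so property (c) still holds. We obtain a minimizing set
$E_1\subset\{\tau\ge\frac{2\pi}3\}$ of bounded height with
$\PI(\partial E_1)=\gamma_1$.

Let $\sigma$ be the isometry that reflects $\BH^2$ in the geodesic $r=0$ and
sends $t$ to $-t$. Then $\sigma(E_1)\subset\{\tau\le-\frac{2\pi}3\}$. By Lemma
\ref{stack}, $E=E_1\cup\sigma(E_1)$ is minimizing, so
$\Gamma=\gamma_1\cup\sigma(\gamma_1)$ is strongly fillable.

The two components of $\Gamma$ bound a gap on $L_0$ of length at most
$2c'<\pi$, so $\Gamma$ is short. The highest point of $\gamma_1$ lies in no
rectangle of positive width contained in $\overline{\Omega^+}$.
\end{proof}

\begin{rmk}
Allowing tall rectangles of width zero would not be enough. Let $\rho$ be the
distance to a point of $\BH^2$, and take $k=1$ and $V=\tanh\rho\,\nabla\rho$ in
\eqref{field}. Then $\dv V=1+\cosh^{-2}\rho>1$, so every horizontal slab of
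height $\pi$ is a barrier. Horizontal half-spaces are minimizing, since they are
calibrated by $\partial_t$. Let $E$ be as above, and let $T$ be large. By Lemma
\ref{stack}, $E'=E\cup\{t>T\}$ is minimizing, and then so is
$(M\setminus E')\cup\{t>T+\pi\}$. Thus $\Gamma$ stays strongly fillable, and
short, when we add the circles at heights $T$ and $T+\pi$. The closed band
between them is a component of the new $\overline{\Omega^+}$, and it contains no
vertical segment longer than $\pi$.
\end{rmk}

\section{Final Remarks}\label{secfinal}

\subsection{The Remaining Curves}
Theorem \ref{APP} settles every curve except the exceptional ones and those of
height $\pi$ that are not tall. Section \ref{secexc} shows that some exceptional
curves are strongly fillable. We do not classify either group.

\subsection{Fillable Curves}
Lemma \ref{cut} compares areas, so Step 2 of the proof of Theorem \ref{APP} says
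nothing about minimal surfaces that are not minimizing. Many short curves do
bound such surfaces; see \cite[Section 5]{Co2} and \cite{KM}.

\begin{thebibliography}{FMMR}

\bibitem[An]{An} M. Anderson, {\em Complete minimal varieties in hyperbolic
space}, Invent. Math. {\bf 69} (1982), 477--494.

\bibitem[CI]{CI} J. Castro-Infantes, {\em On the asymptotic Plateau problem in
$\widetilde{\rm SL}_2(\BR)$}, arXiv:2002.10911.

\bibitem[Co1]{Co1} B. Coskunuzer, {\em Minimal surfaces with arbitrary topology
in $\BHH$}, arXiv:1404.0214; Algebr. Geom. Topol. {\bf 21} (2021), 3123--3151.

\bibitem[Co2]{Co2} B. Coskunuzer, {\em Asymptotic Plateau problem in $\BHH$:
tall curves}, arXiv:2006.01669.

\bibitem[Da]{Da} B. Daniel, {\em Isometric immersions into
$\mathbb S^n\times\BR$ and $\BH^n\times\BR$ and applications to minimal
surfaces}, Trans. Amer. Math. Soc. {\bf 361} (2009), 6255--6282.

\bibitem[DP]{DP} G. De Philippis and E. Paolini, {\em A short proof of the
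minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova {\bf 121} (2009),
233--241.

\bibitem[FMMR]{FMMR} L. Ferrer, F. Mart\'in, R. Mazzeo and M. Rodr\'iguez,
{\em Properly embedded minimal annuli in $\BHH$}, arXiv:1704.07788.

\bibitem[Ha]{Ha} L. Hauswirth, {\em Minimal surfaces of Riemann type in
three-dimensional product manifolds}, Pacific J. Math. {\bf 224} (2006),
91--117.

\bibitem[KMR]{KMR} P. Klaser, A. Menezes and A. Ramos, {\em On the asymptotic
Plateau problem for area minimizing surfaces in $\mathbb E(-1,\tau)$},
arXiv:1905.03191.

\bibitem[KM]{KM} B. Kloeckner and R. Mazzeo, {\em On the asymptotic behavior of
minimal surfaces in $\BHH$}, arXiv:1506.02838.

\bibitem[Ma]{Ma} F. Maggi, {\em Sets of Finite Perimeter and Geometric
Variational Problems}, Cambridge University Press, 2012.

\bibitem[NR]{NR} B. Nelli and H. Rosenberg, {\em Minimal surfaces in $\BHH$},
Bull. Braz. Math. Soc. {\bf 33} (2002), 263--292.

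\bibitem[Ro]{Ro} A. Ros, {\em One-sided complete stable minimal surfaces},
J. Differential Geom. {\bf 74} (2006), 69--92.

\bibitem[ST]{ST} R. Sa Earp and E. Toubiana, {\em An asymptotic theorem for
minimal surfaces and existence results for minimal graphs in $\BHH$}, Math. Ann.
{\bf 342} (2008), 309--331.

\bibitem[Si]{Si} L. Simon, {\em Lectures on Geometric Measure Theory}, Proc.
Centre Math. Anal. Austral. Nat. Univ. {\bf 3}, 1983.

\end{thebibliography}

\end{document}
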